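\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\x}{\mathbf x}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\Sh}{\Gamma_{\rm shock}}
\newcommand{\We}{\Gamma_{\rm wedge}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short existence proof for Prandtl-Meyer reflection]
{A Short Existence Proof for the Prandtl-Meyer Reflection\\ in Potential Flow}
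\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bae, Chen and Feldman that the
Prandtl-Meyer reflection exists for potential flow whenever the weak shock at
the tip of the ramp has a supersonic downstream state. A projective
transformation fixes the free boundary, and the convexity of the shock
relation provides affine barriers. A uniformly elliptic regularization is then
solved by the Schauder fixed point theorem, and the regularization is removed
by maximum principles. The proof needs no continuation in the shock angle, no
degree theory, and no weighted estimates at the sonic arcs.
\end{abstract}

\maketitle

\section{Introduction}

We study the unsteady potential flow that forms when a uniform supersonic
stream meets a solid ramp. For small ramp angles the shock polar admits two
steady shocks at the tip, a weak one and a strong one; see
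Courant-Friedrichs \cite{CoF}. The Prandtl-Meyer reflection is a self-similar
solution that contains the weak shock. A curved transonic shock joins it to a
normal shock parallel to the ramp. Below the curved shock the flow solves an
elliptic equation that degenerates on two sonic arcs.

Elling-Liu \cite{EL2} constructed this solution under a geometric restriction
on the parameters. Bae-Chen-Feldman removed the restriction in
\cite[Theorem 1]{BCF1}. Their proof is outlined in \cite{BCF1} and carried
out in the monograph \cite{BCF2}, following the method of Chen-Feldman
\cite{CF2}. It rests on uniform estimates for a class of admissible solutions,
weighted $C^{2,\alpha}$ estimates at the sonic arcs, an open iteration set
that encodes these estimates, and a Leray-Schauder degree argument starting
from the normal shock. We know of no shorter proof in the literature.

The purpose of this paper is to prove the whole of \cite[Theorem 1]{BCF1}
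directly, for each fixed value of the parameters. A projective transformation
of the graph of the potential fixes the shock, the ramp and the sonic arcs at
once, and keeps the equation free of lower-order terms (see \S\ref{s:proj}).
The shock condition says that the tangent plane of the graph lies on a convex
surface, and this gives affine barriers (see \S\ref{s:bar}). Hence the problem
can be solved for \emph{any} uniformly elliptic coefficients, with a gradient
bound that does not depend on them (see \S\ref{s:exist}). We apply this to a
regularization of the potential flow equation. An explicit radial barrier keeps
the shock from vanishing, and two further maximum principles give ellipticity
and monotonicity (see \S\ref{s:est}). In the limit, these two properties imply
the $C^1$ matching at the sonic arcs by an algebraic identity
(see \S\ref{s:proof}).

Several ingredients come from earlier work. The maximum principle for a
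weighted measure of ellipticity in \S\ref{s:ell} is the ellipticity principle
of Elling-Liu \cite{EL1,EL2}, adapted to the regularized equation. Uniformly
elliptic approximation, and maximum principles for the velocity and the shock
normal, also appear in \cite{EL2}. Cutting off the equation and imposing only
Dirichlet data on the sonic arcs is the strategy of \cite{CF2}. The
monotonicity directions, and the separation of the shock from the incoming
sonic circle as a key step, are from \cite{BCF1}. The convexity of the shock
was proved by Chen-Feldman-Xiang \cite{CFX}, and the crossing argument in
\S\ref{s:mon} is a simple relative of theirs. For the convexity of shock
polars see Elling \cite{E}. Lemma \ref{l:loc} is of a known type
(cf.\ Lieberman \cite{L}), and we include a proof. The only results used
without proof are the standard elliptic theorems listed in \S\ref{s:lem}.

\section{Mathematical Formulation for the Problem}

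We use the self-similar coordinates $\bxi=(\xi,\eta)$ of \cite[\S2]{BCF1}. The
ramp is the line $\eta=0$. The incoming gas has density $1$ and velocity
$(0,-v)$, where $v=v_\infty>0$, and its pseudo-potential is
$\vphi_\infty=-\frac12|\bxi|^2-v\eta$. For $\gamma\ge1$ let
$c^2=\rho^{\gamma-1}$ and $i(\rho)=\int_1^\rho s^{\gamma-2}\,ds$. The
pseudo-potential $\vphi$ satisfies
\begin{equation}\label{e:pf}
\operatorname{div}(\rho D\vphi)+2\rho=0,\qquad
i(\rho)+\tfrac12|D\vphi|^2+\vphi=\tfrac12v^2 .
\end{equation}
Throughout the paper we write
\[
X=\bxi+(0,v),\quad w=\vphi_\infty-\vphi,\quad p=-Dw,\quad u=w+X\cdot p,\quad
V=D\vphi=p-X,\quad H=Dp .
\]
The pair $(p,u)$ records the tangent plane $X'\mapsto u-p\cdot X'$ of $w$.
Bernoulli's law reads $i(\rho)=u-\frac12|p|^2$, and where $\rho>0$ equation
\eqref{e:pf} is equivalent to
\begin{equation}\label{e:nd}
\big((c^2-|V|^2)I+V^\perp\otimes V^\perp\big):H=0,\qquad
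c^2=1+(\gamma-1)\big(u-\tfrac12|p|^2\big).
\end{equation}
We take the last formula as the definition of $c^2$ for any $\vphi$. The
equation is elliptic exactly where
\[
E:=\frac{|V|^2-c^2}{\gamma+1}<0 .
\]

On a shock we have $w=0$ and $p=r\nu$, where $r>0$ and $\nu$ is the unit normal
pointing into the incoming gas. With $\sigma=X\cdot\nu$ and $n=\sigma-r$, the
Rankine-Hugoniot condition and Bernoulli's law are $\rho n=\sigma$ and
$2i(\rho)=\sigma^2-n^2$. Their compressive solutions are
\[
n^2=\frac{2i(\rho)}{\rho^2-1},\qquad \sigma=\rho n,\qquad
r^2=2i(\rho)\frac{\rho-1}{\rho+1},\qquad \rho>1 .
\]
Since $r$ increases from $0$ to $\infty$ with $\rho$, we regard
$\rho,c,n,\sigma$ as smooth functions of $r$. The shock condition becomes
\begin{equation}\label{e:rh}
u=U(|p|),\qquad\text{where } U(r):=r\sigma(r).
\end{equation}

\begin{lemma}\label{l:shock}
We have $0<n<c$, $\sigma'>0$, $\sigma(0+)=1$ and $\sigma(\infty)=\infty$. The
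function $U$ is increasing and convex. With $t:=\sqrt{c^2-n^2}$ and
$g:=r\sigma'$,
\begin{equation}\label{e:g}
U'=\sigma+g,\qquad \frac{ng}{t^2}=\frac{\sigma n}{c^2+\sigma n}<1 .
\end{equation}
\end{lemma}

\begin{proof}
The function $2i/c^2$ is concave in $\rho$, vanishes at $\rho=1$, and has
slope $2$ there. Hence $n^2/c^2=(2i/c^2)/(\rho^2-1)$ decreases from $1$. Also
$\sigma(0+)=1$ and $\sigma>r$. Differentiating $\rho n=\sigma$ and
$i(\rho)=U-\frac12r^2$ in $r$ and eliminating $\rho'$, we find
\[
g=\frac{\sigma(c^2-n^2)}{c^2+\sigma n}=\frac{1-(n/c)^2}{1/\sigma+(n/c)/c}>0 .
\]
Thus $\sigma$ increases. By the last expression $g$ increases, and so does
$U'=\sigma+g$.
\end{proof}

Fix $\beta\in(0,\frac\pi2)$ and put $\beta_\cO=\beta$, $\beta_\cN=0$. For
$j\in\{\cO,\cN\}$ let
\[
\nu_j=(-\sin\beta_j,\cos\beta_j),\quad r_j=\frac{v}{\cos\beta_j},\quad
p_j=r_j\nu_j,\quad w_j=U(r_j)-p_j\cdot X,\quad \vphi_j=\vphi_\infty-w_j .
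\]
A subscript $j$ on $c,n,t,g$ means the value at $r_j$. Then $\vphi_\cO$ and
$\vphi_\cN$ are the constant states behind the oblique shock
$S_\cO\subset\{w_\cO=0\}$ and the normal shock $S_\cN\subset\{w_\cN=0\}$. The
sonic circle of $\vphi_j$ has radius $c_j$ and center
$O_j=(-v\tan\beta_j,0)$, which is the point $X=p_j$. Let $P_1$ be the left
intersection of $\{w_\cO=0\}$ with its sonic circle, and $P_2$ the right
intersection of $\{w_\cN=0\}$ with its sonic circle. The shock $S_\cO$ ends at
$P_1$, and $S_\cN$ begins at $P_2$.

The parameter set $\mathfrak P_2$ of \cite{BCF1} consists of the pairs
$(v,\beta)$ for which $P_1$ lies above the ramp. The height of $P_1$ is
$n_\cO\cos\beta-t_\cO\sin\beta$, so this condition is
\begin{equation}\label{e:hyp}
t_\cO\tan\beta<n_\cO,\qquad\text{or equivalently}\qquad c_\cO\sin\beta<n_\cO .
\end{equation}
We assume it from now on. Let $\mathcal E_j$ be the set of unit vectors
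\[
e=(\mp\cos y,\sin y),\qquad |y|\le\arcsin(n_j/c_j)-\beta_j,
\]
with the minus sign for $\cO$ and the plus sign for $\cN$. Put
$\hat\Gamma_j=O_j+c_j\mathcal E_j$. The closed sonic arcs are
$\Gamma_j=\hat\Gamma_j\cap\{\eta\ge0\}$; they run from the ramp to $P_1$ and
$P_2$. Since $e\cdot\nu_j=\sin(y+\beta_j)$,
\begin{equation}\label{e:arc}
e\cdot\nu_j\le n_j/c_j\ \text{ on }\hat\Gamma_j,\qquad
e\cdot\nu_j\ge0\ \text{ on }\Gamma_j .
\end{equation}

\begin{lemma}\label{l:order}
If $j'\ne j$, then $w_{j'}>w_j$ on $\hat\Gamma_j$.
\end{lemma}

\begin{proof}
At $X=p_j+c_je$, the convexity of $U(|p|)$ gives
\[
w_{j'}-w_j\ge\big((n_j+g_j)\nu_j-c_je\big)\cdot(p_{j'}-p_j).
\]
Here $p_\cN-p_\cO=(v\tan\beta,0)$. For $j=\cN$ the right side is
$c_\cN e_1v\tan\beta>0$. For $j=\cO$ we have
$-c_\cO e_1\ge n_\cO\sin\beta+t_\cO\cos\beta$. The right side is then at least
$v\tan\beta\,(t_\cO\cos\beta-g_\cO\sin\beta)$, which is positive by
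\eqref{e:g} and \eqref{e:hyp}.
\end{proof}

We also record an identity. If $\psi=\vphi-\vphi_j$ and $\bxi=O_j+se$ with
$s>0$ and $|e|=1$, then $D\psi=p-p_j$ and
\begin{equation}\label{e:id}
E=\frac{s^2-c_j^2+(\gamma-1)\psi}{\gamma+1}+\frac12|D\psi|^2-s\,e\cdot D\psi .
\end{equation}

Let $\We$ be the segment of the ramp between the two arcs. The following is
Problem~3 of \cite{BCF1}.

\begin{problem}[Free Boundary Problem]\label{fbp}
Find a curve $\Sh$ from $P_1$ to $P_2$, and a solution $\vphi$ of
\eqref{e:pf} in the region $\Om$ bounded by $\Sh$, $\Gamma_\cO$, $\Gamma_\cN$
and $\We$, such that
\begin{itemize}
\item[(a)] $\vphi=\vphi_\infty$ and
$\rho D\vphi\cdot\nu=D\vphi_\infty\cdot\nu$ on $\Sh$;
\item[(b)] $\vphi$ and $\max(\vphi_\cO,\vphi_\cN)$ have the same values and
gradients on $\Gamma_\cO\cup\Gamma_\cN$;
\item[(c)] $\partial_\eta\vphi=0$ on $\We$.
\end{itemize}
\end{problem}

\section{Results}

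\subsection{Known results}
Elling-Liu \cite{EL2} obtained a weak solution with this structure when the
segment $P_1P_2$ does not meet $\ol{B_1(0,-v)}$. This condition fails for some
parameters in $\mathfrak P_2$; see \cite[\S3.1]{BCF1}. Theorem~1 of
\cite{BCF1} covers all of $\mathfrak P_2$. The optimal regularity at the sonic
arcs \cite[Theorem 2]{BCF1} and the case of a subsonic state at the tip
\cite{BCF2} are separate results, and we do not reprove them.

\subsection{The main theorem}
We prove \cite[Theorem 1]{BCF1} in the following form. Let
$\hat\xi=(1,0)$ and $\hat e=(\cos\beta,\sin\beta)$.

\begin{theorem}\label{main}
For every $\gamma\ge1$ and $(v,\beta)\in\mathfrak P_2$, Problem {\rm\ref{fbp}}
has a solution with the following properties.
\begin{itemize}
\item[(i)] $\Sh$ is the graph of a concave function of
$\xi\in[\xi_{P_1},\xi_{P_2}]$, is $C^\infty$ in its relative interior, and lies
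in $\{\eta>0\}\setminus\ol{B_1(0,-v)}$. The curve
$\ol{S_\cO\cup\Sh\cup S_\cN}$ is $C^1$, including at $P_1$ and $P_2$. The curves
$\Sh,\Gamma_\cO,\Gamma_\cN,\We$ meet only at their endpoints.
\item[(ii)] $\vphi\in C^\infty(\ol\Om\setminus(\Gamma_\cO\cup\Gamma_\cN))
\cap C^1(\ol\Om)$.
\item[(iii)] Equation \eqref{e:pf} is strictly elliptic in
$\ol\Om\setminus(\Gamma_\cO\cup\Gamma_\cN)$.
\item[(iv)] $\max(\vphi_\cO,\vphi_\cN)\le\vphi\le\vphi_\infty$ in $\Om$.
\item[(v)] $\partial_{-\hat\xi}(\vphi_\infty-\vphi)\le0$ and
$\partial_{\hat e}(\vphi_\infty-\vphi)\le0$ in $\Om$.
\end{itemize}
\end{theorem}

Extending $\vphi$ by the three constant states gives the global weak solution
of the ramp problem, as explained in \cite[\S2]{BCF1}.

\section{The Problem on a Fixed Domain}

We extend the flow evenly across the ramp, so that condition (c) becomes a
symmetry.

\subsection{A projective transformation}\label{s:proj}
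Write $\vphi=-\frac12|\bxi|^2-vm$. Then $w=v(m-\eta)$, and the shock is
$\{m=\eta\}$. We apply the involution
\[
(\bxi,m)\longmapsto(\x,z)=\Big(\frac{\bxi}{m},\frac1m\Big),\qquad \x=(x,y),
\]
to the graph of $m$, and take $z=z(\x)$ as the unknown. The ramp becomes
$\{y=0\}$ and the shock becomes $\{y=1\}$. Put
\[
k=z-\x\cdot Dz,\qquad N=(z_x,\,k+z_y),\qquad M=I-\frac{\x\otimes Dz}{z}.
\]
Where $z>0$ and $k>0$, the map $\x\mapsto\bxi=\x/z$ has differential $M/z$, and
$\det M=k/z$. The chain rule gives $Dm=-Dz/k$ and $m-\bxi\cdot Dm=1/k$, and
hence
\begin{equation}\label{e:jet}
(p,u)=\frac vk\,(N,\,1+vN_2),\qquad M^{T}HM=\frac{vz}{k}\,D^2z .
\end{equation}
In particular, $A:H=0$ is equivalent to $(M^{-1}AM^{-T}):D^2z=0$.

The state $\vphi_j$ has $m_j=d_j+\xi\tan\beta_j$ with
$d_j=(U(r_j)-v^2)/v>0$. It corresponds to the affine function
\[
z_j=(1-x\tan\beta_j)/d_j .
\]
The minimum of $m_j$ on the closed sonic disc is
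$(n_j-c_j\sin\beta_j)/\cos\beta_j$, which is positive by \eqref{e:hyp}. So
$\bxi\mapsto\bxi/m_j$ maps the sonic circle onto an ellipse symmetric in $y$. It
maps $\hat\Gamma_j$ onto an arc $\Sigma_j$ that joins the lines $y=\pm1$
transversally. The arc $\Sigma_\cO\subset\{x<0\}$ is the left side of its
ellipse, and $\Sigma_\cN\subset\{x>0\}$ is the right side of its ellipse.

Let $\Q$ be the part of the strip $\{|y|<1\}$ between these arcs. It is convex
and contains the origin. Its boundary consists of
$\Sigma=\Sigma_\cO\cup\Sigma_\cN$ and two open segments
$T^\pm\subset\{y=\pm1\}$. Lemma \ref{l:order} says that $z_j>z_{j'}$ on
$\Sigma_j$.

\subsection{The shock condition and affine barriers}\label{s:bar}
We first truncate \eqref{e:rh} for very weak and very strong shocks. Let
$r_0\in(0,v)$ be a constant, to be fixed in \S\ref{s:str}. We have
$U(r_0)-r_0U'(r_0)=-r_0g(r_0)<0$. Hence there is a smooth even convex function
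$U_*$, constant near $0$, with
\[
U_*=U\ \text{ on }[r_0,\infty),\qquad U_*(0)<0 .
\]
(Keep $U_*'$ close to $U'(r_0)$ on most of $(0,r_0)$.) The function
$\sigma_*(r)=U_*(r)/r$ has positive derivative for $r>0$.

Let $C_1=v+d_\cN\max_{\ol\Q}|\x|$. The set
$\{(p,u):U_*(|p|)\le u\le C_1|p|\}$ is bounded. Choose $u_1$ larger than $u$ on
this set and larger than both $U(r_j)$. Choose a smooth convex function
$\vartheta$ that vanishes on $(-\infty,u_1]$ and grows superlinearly. Then
\[
\K=\{(p,u)\in\R^3:\ U_*(|p|)+\vartheta(u)\le u\}
\]
is a smooth compact convex body with the origin in its interior, and
\begin{equation}\label{e:cap}
(p,u)\in\partial\K,\quad u\le C_1|p|\quad\Longrightarrow\quad u=U_*(|p|).
\end{equation}

Let $\Phi(N)$ be the Minkowski gauge of $\K$ evaluated at the vector
$v(N,1+vN_2)$. This vector stays away from $0$. So $\Phi$ is smooth, has bounded
gradient, and is bounded below by a constant $\Phi_0>0$. By \eqref{e:jet}, when
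$k>0$ the condition $(p,u)\in\partial\K$ is $k=\Phi(N)$. On $T^+$ we have
$N=(z_x,z-xz_x)$, so that
\begin{equation}\label{e:F}
\Phi(N)-k=z_y-F(x,z,z_x),\qquad F(x,z,q):=z-xq-\Phi(q,z-xq).
\end{equation}
For bounded $x$, the derivatives $F_z,F_q$ are bounded and
$|F|+|F_x|\le C(1+|z|+|q|)$. The problem to be solved is
\begin{equation}\label{e:P}
a(\x,z,Dz):D^2z=0\ \text{ in }\Q,\qquad
\pm z_y=F(x,z,z_x)\ \text{ on }T^\pm,\qquad z=z_j\ \text{ on }\Sigma_j .
\end{equation}

Both $z_j$ satisfy the condition on $T^\pm$, since
$(p_j,U(r_j))\in\partial\K$. For $e\in\mathcal E_j$ define the affine function
\[
\ell_{j,e}(\x)=(c_j+e\cdot O_j)\,z_j(\x)-e\cdot\x .
\]
It equals $z_j$ times $c_j-e\cdot(\bxi-O_j)$ at $\bxi=\x/z_j$. Hence its zero
line is tangent to $\Sigma_j$, and it is positive on $\ol\Q$ except at the
point of tangency.

\begin{lemma}\label{l:planes}
For every $\lambda>0$, the function $L=z_j+\lambda\ell_{j,e}$ satisfies
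$\pm L_y>F(x,L,L_x)$ on $\ol{T^\pm}$.
\end{lemma}

\begin{proof}
By symmetry we consider only $T^+$. For $L$ we have $k=L(0)>0$. Its graph
corresponds to the plane
\[
w=w_j-\omega\big(c_j-e\cdot(X-p_j)\big),\qquad
\omega=\frac{v\lambda d_j}{1+\lambda(c_j+e\cdot O_j)}>0 .
\]
Thus $p=p_j-\omega e$ and $u=U(r_j)-\omega(c_j+e\cdot p_j)$. By the convexity of
$U_*(|p|)$, together with \eqref{e:arc} and \eqref{e:g},
\[
U_*(|p|)-u\ge\omega\big(c_j-(n_j+g_j)\,e\cdot\nu_j\big)
\ge\frac{\omega}{c_j}\,(t_j^2-n_jg_j)>0 .
\]
So $(p,u)\notin\K$, that is, $\Phi(N)>k$. Now use \eqref{e:F}.
\end{proof}

Fix $\lambda_0$ so large that $z_j+\lambda_0\ell_{j,e}>z_{j'}$ on
$\Sigma_{j'}$ for $j'\neq j$ and all $e\in\mathcal E_j$. The same inequality
holds on $\Sigma_j$, and hence on the convex hull $\ol\Q$ of $\Sigma$. Define
the even Lipschitz functions
\[
z^-=\max(z_\cO,z_\cN),\qquad z^+=\min_{j,e}\,(z_j+\lambda_0\ell_{j,e}).
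\]
Then $z^-=z^+=z_j$ on $\Sigma_j$, and $0<z_\cN\le z^-<z^+$ on
$\ol\Q\setminus\Sigma$.

\subsection{Two lemmas on elliptic equations in the plane}\label{s:lem}
Let $B_r^-=B_r\cap\{y<0\}$, and let $T$ be the flat side of $B_1^-$. Besides
the maximum principle, Hopf's lemma, and the linear Schauder theory in the
interior and at a Dirichlet boundary, we use the following results from
Gilbarg-Trudinger \cite{GT}. All coefficient matrices are bounded and uniformly
positive definite.

\begin{itemize}
\item[(E1)] (Theorem 12.3.) If $f:B_r\to\R^2$ is locally Lipschitz and
$|Df|^2\le2K\det Df+K'$ a.e., then
$r^\alpha[f]_{\alpha;B_{r/2}}\le C(\sup|f|+r\sqrt{K'})$, where $\alpha>0$ and
$C$ depend only on $K$.
\item[(E2)] (Theorem 9.31.) If $z\in C^2(B_1^-)$, $z/y$ is bounded, and
$a:D^2z=f$, then
$\operatorname{osc}_{B_r^-}(z/y)\le Cr^\alpha(\sup|z/y|+\sup|f|)$, where
$\alpha>0$ and $C$ depend only on the ellipticity.
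\item[(E3)] (Corollary 8.36.) If $G\in W^{1,2}(B_1^-)$ vanishes on $T$ and
$\operatorname{div}(BDG+h)=0$ with $B,h\in C^\alpha$, then
$\|G\|_{C^{1,\alpha}(B^-_{1/2})}\le C(\sup|G|+\|h\|_{C^\alpha})$.
\item[(E4)] (Theorem 6.31.) Consider a smooth bounded domain with outer normal
$\mathbf n$ and arclength $s$. If $a\in C^\alpha$, $b\in C^{1,\alpha}$ and
$M'>0$, then $z\mapsto(a:D^2z,\ z_{\mathbf n}+bz_s+M'z)$ is an isomorphism from
$C^{2,\alpha}$ onto $C^\alpha\times C^{1,\alpha}$.
\end{itemize}

\begin{lemma}\label{l:loc}
Let $z\in C^2(B_1^-)$ be a bounded solution of $a:D^2z+b\cdot Dz=0$, where
$\Lambda^{-1}I\le a\le\Lambda I$ and $|b|\le\Lambda$. Assume one of the
following:
\begin{itemize}
\item[(a)] $z\in C^2(B_1^-\cup T)$ and $z_y=F(x,z,z_x)$ on $T$, where $F$ is
any $C^1$ function with $|F_z|+|F_q|\le\Lambda$ and
$|F|+|F_x|\le A+\Lambda(|z|+|q|)$;
\item[(b)] $|z|\le A|y|$.
\end{itemize}
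Then $\|z\|_{C^{1,\alpha}(B_{1/2}^-)}\le C(A+\sup|z|)$, where $\alpha>0$ and $C$
depend only on $\Lambda$. If also $a,b,DF\in C^\alpha$, then
$\|z\|_{C^{2,\alpha}(B^-_{1/4})}$ is bounded in terms of the data. If $a,b,F$
are smooth functions of $(\x,z,Dz)$, all derivatives of $z$ are bounded in the
same way. The corresponding interior estimates hold as well.
\end{lemma}

\begin{proof}
The equation gives $|D^2z|^2\le-C\det D^2z+C|Dz|^2$. In case (a) put
$G=z_y-F(x,z,z_x)$, and let $S=A+\sup(|z|+|Dz|)$ on the ball under
consideration. The terms containing $F_q$ cancel in the Jacobian:
\[
\det D(G,z_x)=-\det D^2z+O(S|D^2z|).
\]
So $(G,z_x)$ satisfies the hypothesis of (E1) with $K'=CS^2$. Since $G=0$ on
$T$, this remains true after reflecting $G$ oddly and $z_x$ evenly. Thus
$r^\alpha[Dz]_{\alpha;B_{r/2}}\le CS$ for every ball $B_r$ in the reflected
domain. Interpolation of weighted norms \cite[Lemma 6.34]{GT} gives the
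$C^{1,\alpha}$ estimate. The interior estimate is the same with $G=z_y$.

In case (b) the interior estimate gives $|Dz|\le CA$ away from the curved
boundary. By (E2), near each point of $T$ the function $z$ differs from a
multiple of $y$ by $O(Ar^{1+\alpha})$ at distance $r$. The interior estimate for
this difference gives the $C^{1,\alpha}$ bound. Higher regularity follows from
the Schauder theory.

For higher regularity in case (a), solve the equation and the two formulas for
$G_x,G_y$ for the three entries of $D^2z$. The determinant is, up to sign,
$a_{11}+2a_{12}F_q+a_{22}F_q^2>0$. Hence $D^2z$ is an affine function of $DG$
with $C^\alpha$ coefficients. In particular $(z_{xy},-z_{xx})=BDG+h$, and $B$ is
positive definite by the Jacobian identity. The left side is divergence free,
so (E3) bounds $G$ in $C^{1,\alpha}$ and $z$ in $C^{2,\alpha}$. For smooth data
we iterate, using the Schauder theory for the Dirichlet problem for $G$.
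\end{proof}

\begin{lemma}\label{l:mp}
Let $Z$ be a smooth solution of $a:D^2Z=0$, with $a$ smooth, near a point $P$
of a domain or of a smooth part of its boundary. Suppose $Df=D^2Z\,Y$ for a
smooth vector field $Y$ with $Y(P)\ne0$. If $f$ has a local extremum at $P$ and
is not constant near $P$, then $P$ is a boundary point and $Df(P)\ne0$.
\end{lemma}

\begin{proof}
In two dimensions, a symmetric matrix $S$ with $a:S=0$ is either zero or
invertible. Hence $|D^2Z|\le C|Df|$ near $P$. Differentiating the equation gives
$|a:D^2f|\le C|D^2Z|\le C|Df|$. So $f$ solves an equation
$a:D^2f+b\cdot Df=0$ with bounded $b$. The strong maximum principle and Hopf's
lemma finish the proof.
\end{proof}

We use Lemma \ref{l:mp} together with the following fact. A nonconstant
continuous function on a connected compact set attains each of its two extreme
values at some point near which it is not constant.

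\subsection{Existence for uniformly elliptic coefficients}\label{s:exist}

\begin{proposition}\label{p:exist}
Let $a(\x,z,Dz)$ be smooth, bounded, uniformly positive definite, and invariant
under the reflection $y\to-y$. Then \eqref{e:P} has an even solution
$z\in C^1(\ol\Q)$, smooth except at the four corners, with $z^-\le z\le z^+$.
At the endpoints of $\Sigma_j$ we have $Dz=Dz_j$.
\end{proposition}

\begin{proof}
\emph{Step 1. Removing the corners.} Let $\Q'\subset\Q$ be a smooth convex
domain, symmetric in $y$, whose closure misses $\Sigma$ and whose boundary
contains long segments of $T^\pm$. Let $0\le\chi_0\le1$ be a smooth even cutoff
on $\partial\Q'$ supported in these segments. Choose a smooth even function
$z^0$ with $z^-<z^0<z^+$ on $\ol{\Q'}$, and consider the boundary condition
\[
z_{\mathbf n}=F'(s,z,z_s):=\chi_0F(x,z,z_x)+(1-\chi_0)M_0(z^0-z).
\]
Call $z_\cO,z_\cN$ the lower planes and the functions
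$z_j+\lambda_0\ell_{j,e}$ the upper planes. By Lemma \ref{l:planes}, for large
$M_0$ each upper plane $L$ satisfies $L_{\mathbf n}\ge F'(s,L,L_s)$ at the
boundary points where $L=z^+$. Each lower plane satisfies the opposite
inequality where it equals $z^-$.

\emph{Step 2. A fixed point.} Fix $M'>\sup|F'_z|$. Given an even
$\tilde z\in C^{1,\alpha}(\ol{\Q'})$ with $z^-\le\tilde z\le z^+$, consider for
$0\le\varsigma\le1$ the problem
\[
a(\x,\tilde z,D\tilde z):D^2z=0\ \text{ in }\Q',\qquad
z_{\mathbf n}+M'z=\varsigma\big(F'(s,\tilde z,z_s)+M'\tilde z\big)
\ \text{ on }\partial\Q' .
\]
Extrema of $z$, and of the difference of two solutions, are attained on the
boundary, where their tangential derivatives vanish. This gives $|z|\le C$ and
uniqueness. Lemma \ref{l:loc}, applied in normal coordinates, gives
\begin{equation}\label{e:sub}
\|z\|_{C^{1,\alpha}}\le C(1+\|\tilde z\|_{C^1})
\le C\big(1+\|\tilde z\|_{C^{1,\alpha}}^{1/(1+\alpha)}\big),
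\end{equation}
with $\alpha$ and $C$ independent of $\tilde z$. This fixes our choice of
$\alpha$. The lemma also bounds $\|z\|_{C^{2,\alpha}}$ in terms of
$\|\tilde z\|_{C^{1,\alpha}}$. So the set of $\varsigma$ for which a
$C^{2,\alpha}$ solution exists is closed. It contains $0$, and it is open by
(E4) and the implicit function theorem. Let $z=\mathcal T\tilde z$ be the
solution for $\varsigma=1$. It is even by uniqueness.

Suppose that $\max(z-z^+)>0$. This maximum equals $\max(z-L)$ for some upper
plane $L$, so it is attained at a boundary point where $L=z^+$. There
$z_s=L_s$, $z_{\mathbf n}\ge L_{\mathbf n}$ and $\tilde z\le L$. Hence
\[
L_{\mathbf n}+M'L<z_{\mathbf n}+M'z\le F'(s,L,L_s)+M'L,
\]
contrary to Step 1. Thus $z\le z^+$, and in the same way $z\ge z^-$.

By \eqref{e:sub}, $\mathcal T$ preserves the set of such $\tilde z$ in a large
ball of $C^{1,\alpha}$. It is compact by the $C^{2,\alpha}$ bound and continuous
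by uniqueness. The Schauder theorem gives a fixed point.

\emph{Step 3. Exhaustion.} Let $\Q'$ exhaust $\Q$, and let the sets
$\{\chi_0=1\}$ exhaust $T^\pm$. By Lemma \ref{l:loc}, a subsequence of the fixed
points converges smoothly on compact subsets of $\ol\Q\setminus\Sigma$. The
limit $z$ lies between $z^-$ and $z^+$, so
\begin{equation}\label{e:lip}
0\le z-z_j\le C\dist(\cdot,\Sigma_j),
\end{equation}
with $C$ independent of $a$. Thus $z$ solves \eqref{e:P}. By Lemma
\ref{l:loc}(b), it is smooth up to $\Sigma_j$ away from the corners.

\emph{Step 4. The corners.} Let $P$ be the upper endpoint of $\Sigma_j$. Let
$\ell=\ell_{j,e}$ be the function that vanishes at $P$, and put $h=z-z_j$. Since
$0\le h\le\lambda_0\ell$, the number
\[
\lambda=\limsup_{\Q\ni\x\to P}\,h(\x)/\ell(\x)
\]
is finite. We claim that $\lambda=0$.

By \eqref{e:lip} and Lemma \ref{l:loc}, the functions $h_r(\x)=h(P+r\x)/r$ are
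bounded in $C^{2,\alpha}$, up to the boundary, on compact sets away from
$\x=0$. Take points $\x_\nu\to P$ along which $h/\ell\to\lambda$, and rescale
with $r=|\x_\nu-P|$. A subsequence converges to a function $h_\infty$ on the
tangent sector of $\Q$ at $P$, and $(\x_\nu-P)/r$ converges to a unit vector
$\x_*$. The function $f=\lambda D\ell\cdot\x-h_\infty$ is nonnegative. It solves
a linear uniformly elliptic equation, and $f(\x_*)=0$.

If $\x_*$ lies on the side tangent to $\Sigma_j$, then also $f_x(\x_*)=0$. To
see this, let $\x_\nu'\in\Sigma_j$ have the same height as $\x_\nu$. Since
$h(\x_\nu')=0\le\ell(\x_\nu')$,
\[
h(\x_\nu)-h(\x_\nu')\ge(\lambda-o(1))\big(\ell(\x_\nu)-\ell(\x_\nu')\big).
\]
So the inward horizontal derivative of $f$ at $\x_*$ is at most zero, and hence
equals zero.

By the strong maximum principle and Hopf's lemma, either $f\equiv0$ or $\x_*$
lies on the top side. In both cases $f$ vanishes at a point of the top side
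other than the vertex. There $f_x=0$ and $f_y\le0$. Passing to the limit in the
boundary condition, we obtain $L_y\le F(x,L,L_x)$ at $P$ for
$L=z_j+\lambda\ell$. By Lemma \ref{l:planes} this forces $\lambda=0$.

Therefore $h_r\to0$ locally uniformly. The uniform estimates then give
$Dh\to0$ at $P$.
\end{proof}

\begin{proposition}\label{p:jets}
There is a compact set $\J\subset\{z>0,\ k>0\}$, independent of $a$, that
contains $(\x,z(\x),Dz(\x))$ for all $\x\in\ol\Q$. Moreover, $N_2>0$ on
$\ol\Q\cap\{y\ge0\}$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{e:flat}
z_{xx}=0\ \text{ at a point of }T^+\quad\Longrightarrow\quad D^2z=0
\ \text{ there}.
\end{equation}
Indeed, at such a point $N_x=z_{xx}(1,-x)=0$. The condition $k=\Phi(N)$ gives
$0=k_x=-z_{xy}$, and the equation gives $z_{yy}=0$.

By \eqref{e:lip}, $|Dz|\le C$ on $\Sigma$. By Lemma \ref{l:mp} and
\eqref{e:flat}, $z_x$ attains its extrema on $\Sigma$, so $|z_x|\le C$. Then
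$z_y=\pm F$ is bounded on $T^\pm$, and Lemma \ref{l:mp} gives $|z_y|\le C$ in
$\Q$.

On $\Sigma_j$ the gradient of $z-z_j$ is a nonnegative multiple of the inner
normal. Since $\Q$ is convex,
\[
z+(Y-\x)\cdot Dz\ge z_j(Y)\qquad\text{for }\x\in\Sigma_j,\ Y\in\ol\Q .
\]
The choices $Y=(0,0)$ and $Y=(0,1)$ give $k\ge1/d_j$ and $N_2\ge1/d_j$ on
$\Sigma_j$. On $T^\pm$ we have $k\ge\Phi_0$. Also $Dk=-D^2z\,\x$, and
$k=z\ge1/d_\cN$ at the origin. By Lemma \ref{l:mp},
$k\ge\min(\Phi_0,1/d_\cO,1/d_\cN)$ in $\ol\Q$. This proves the first assertion.

Finally, $DN_2=D^2z\,(-x,1-y)$. We have $N_2=k>0$ on $\{y=0\}$, and $N_2=z>0$ at
$(0,1)$. At a minimum point on $T^+$ with $x\ne0$ we have $z_{xx}=0$, so
$DN_2=0$ by \eqref{e:flat}. Lemma \ref{l:mp} now excludes a nonpositive minimum
of $N_2$ on $\ol\Q\cap\{y\ge0\}$.
\end{proof}

\section{Uniform Estimates for the Regularized Flow}\label{s:est}

For $\eps>0$ choose a smooth function $\chi_\eps$ with $0\le\chi_\eps'\le1$,
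equal to $\eps$ on $(-\infty,0]$ and to $s$ for $s\ge2\eps$. Then
$\chi_\eps(s)\ge\max(s,\eps)$. We replace \eqref{e:nd} by
\begin{equation}\label{e:reg}
A:H=0,\qquad A=\chi I+V^\perp\otimes V^\perp,\qquad
\chi=\chi_\eps(c^2-|V|^2).
\end{equation}
By \eqref{e:jet}, $M^{-1}AM^{-T}$ is a smooth positive definite function of
$(\x,z,Dz)$ on $\{z>0,k>0\}$. Extend it from $\J$, by a symmetric cutoff, to a
matrix $a$ as in Proposition \ref{p:exist}. Let $z=z^\eps$ be the resulting
solution. By Proposition \ref{p:jets}, the extension plays no role.

Along each ray from the origin,
\begin{equation}\label{e:ray}
\frac{d}{ds}\,\frac{s}{z(s\x)}=\frac{k}{z^2}\ge\frac1C .
\end{equation}
So $\x\mapsto\x/z$ is a $C^1$ diffeomorphism of $\ol\Q$ onto the closure of a
domain $\hat\Om$ that is star-shaped about the origin. It maps $\Sigma_j$ onto
$\hat\Gamma_j$. Let $\Om=\hat\Om\cap\{\eta>0\}$, and let $\Sh$ be the image of
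$T^+$. We obtain an even solution $\vphi\in C^1(\ol{\hat\Om})$ of \eqref{e:reg},
smooth except at the corners. The quantities $p,u,V$ are bounded independently
of $\eps$. In this section, constants do not depend on $\eps$.

The inequalities $z\ge z_j$, $y\le1$ and $N_2>0$ become
\begin{equation}\label{e:basic}
0\le w\le\min(w_\cO,w_\cN),\qquad p_2>0\qquad\text{in }\ol\Om .
\end{equation}
On $\We$ we have $p_2=v$. At the point $O_j+c_je$ of $\Gamma_j$, the outer normal
of $\Om$ is $e$, since $\bxi\cdot e>0$. Hence
\begin{equation}\label{e:om}
w=w_j,\qquad p=p_j-\omega e,\qquad \omega\ge0\qquad\text{on }\Gamma_j,
\end{equation}
and $\omega=0$ at $P_1$ and $P_2$.

Write $p=r(\cos\theta,\sin\theta)$ with $0<\theta<\pi$. On $\Sh$ the outer
normal is $\nu=p/r$, and $u=rX\cdot\nu$. Since $z\ge z_\cN$, we have
$|X|\le C_1$. So \eqref{e:cap} gives
\begin{equation}\label{e:sh}
X\cdot\nu=\sigma_*(r)\qquad\text{on }\Sh .
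\end{equation}
Let $\tau=(-\sin\theta,\cos\theta)$, $X_\tau=X\cdot\tau$ and
$\kappa=\partial_\tau\theta$. Differentiating \eqref{e:sh} and $p=r\nu$ along
the shock, we find
\begin{equation}\label{e:curv}
\sigma_*'(r)\,\partial_\tau r=\kappa X_\tau,\qquad
H\tau=\kappa\Big(r\tau+\frac{X_\tau}{\sigma_*'(r)}\,\nu\Big).
\end{equation}
In particular, by \eqref{e:reg}, $\kappa=0$ implies $H=0$.

\subsection{Uniform lower bound for the shock strength}\label{s:str}

\begin{proposition}\label{p:str}
The constant $r_0$ can be chosen, depending only on $(\gamma,v,\beta)$, so that
$r\ge r_0$ in $\ol\Om$ for every $\eps$. Hence the true shock condition
\eqref{e:rh} holds on $\Sh$, and $|X|\ge\sigma(r_0)>1$ there.
\end{proposition}

\begin{proof}
\emph{Step 1. A radial barrier.} If $v>1$, fix $R\in(1,v)$. Suppose now that
$v\le1$. For small $\delta>0$ put
\[
f=\frac{\delta\sqrt{1-q^2}}{q},\qquad s=q+f,\qquad
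\frac v2\le q\le\sqrt{1-\tfrac94\delta^2}.
\]
Then $0<f<v/2$, and $f_q=-\delta q^{-2}(1-q^2)^{-1/2}$ lies in $(-1,0)$. So $s$
increases from a value below $v$ to $1+\frac38\delta^2+O(\delta^4)>1$. Regarded
as a function of $s$, $f$ satisfies
\begin{equation}\label{e:ode}
(1-q^2)(-f')=(1-q^2)\frac{-f_q}{1+f_q}>\frac fq>\frac fs .
\end{equation}
Fix $R>1$ in the range of $s$, so close to $1$ that $R^2<1+v^2$ and
$\sigma^{-1}(R)<\min f$. In both cases set
\[
r_0=\min\{\sigma^{-1}(R),\ r_\cO t_\cO/c_\cO,\ r_\cN t_\cN/c_\cN\}<v .
\]

\emph{Step 2. We show that $|X|\ge R$ on $\Sh$.} This is clear if $v>1$, because
$X_2\ge v$. Let $v\le1$, and suppose that the claim fails. Put
$W(X)=\int_{|X|}^Rf\,ds$. Since $w\ge0$, the function $W-w$ has a positive
maximum over $\ol\Om\cap\{|X|\le R\}$, at a point with $s=|X|<R$.

This point is not on a sonic arc, where $|X|^2\ge c_j^2+r_j^2>R^2$ by
\eqref{e:arc}. It is not on $\We$, where $\partial_\eta(W-w)\ge v-f>0$.

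Suppose it lies in $\Om$. Then $p=fX/s$ and $V=-qX/s$. Also
$c^2=1+(\gamma-1)(w+sf-\frac12f^2)\ge1$, so $\chi\ge1-q^2$ and
$\chi/(\chi+q^2)\ge1-q^2$. By \eqref{e:ode},
\[
A:D^2(W-w)=\chi(-f')-(\chi+q^2)f/s>0,
\]
which is impossible at a maximum.

Suppose it lies on $\Sh$. Then $r\nu-fX/s$ is a nonnegative multiple of $\nu$.
Since $\nu_2>0$ and $X_2>0$, we get $X=s\nu$ and $r\ge f>\sigma^{-1}(R)\ge r_0$.
Now \eqref{e:sh} gives $s=\sigma(r)>R$, a contradiction.

\emph{Step 3.} On $\We$ we have $r\ge v$. On $\Gamma_j$, \eqref{e:om} and
\eqref{e:arc} give $r\ge|p_j\cdot e^\perp|\ge r_jt_j/c_j$. Suppose that
$\min r<r_0$. We apply Lemma \ref{l:mp} to $r$, noting that $Dr=Hp/r$. The
minimum is attained at a point of $\Sh$ where $H\ne0$, and so $\kappa\neq0$.
There $\partial_\tau r=0$, so $X_\tau=0$ by \eqref{e:curv}. Hence
$\sigma_*(r)=|X|\ge R\ge\sigma_*(r_0)$, which contradicts $r<r_0$.
\end{proof}

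From now on, the values of $r$ on $\Sh$ lie in the fixed compact interval
$[r_0,\sigma^{-1}(C_1)]$.

\subsection{Uniform ellipticity away from the sonic arcs}\label{s:ell}
Fix a smooth function $\zeta:\R^2\to[0,1]$ that is even in $\eta$ and vanishes
exactly on $\hat\Gamma_\cO\cup\hat\Gamma_\cN$.

\begin{proposition}\label{p:ell}
There are $\delta,C>0$ such that $E+\delta\zeta\le C\eps$ in $\hat\Om$ for all
$\eps\le\delta$. In particular, $\omega\le C\eps$ in \eqref{e:om}.
\end{proposition}

\begin{proof}
Put $\mu=2/(\gamma+1)$. Then $E=\frac12|V|^2+(1-\mu)\vphi+{\rm const}$, so
\[
DE=(H-\mu I)V,\qquad D^2E=\partial_VH+(H-\mu I)(H-I).
\]
Suppose that $E+\delta\zeta$ has a positive maximum over $\ol{\hat\Om}$. By
symmetry we may take the maximum point in $\{\eta\ge0\}$. At this point
$E>-\delta$, and so $\chi=O(\delta)$. Since $\vphi<0$, we also have
$|V|^2\ge\mu+2E\ge\mu-2\delta$. The constants in $O(\delta)$ do not depend on
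$\delta$ or $\eps$. The point is not a corner, because $E=\zeta=0$ at the
corners.

\emph{Case 1: an interior point of $\hat\Om$.} Here $DE=O(\delta)$ and
$A:D^2E\le C\delta$. Equation \eqref{e:reg} says that
$V^\perp\cdot HV^\perp=-\chi\tr H$. Together with $HV=\mu V+DE$ this gives
\[
(|V|^2+\chi)\tr H=\mu|V|^2+V\cdot DE,
\]
so $\tr H$ is bounded. Differentiate \eqref{e:reg} along $V$, using
$\partial_VV=DE-(1-\mu)V$. The result is
\[
A:D^2E=\mu\tr A+A:H^2-2(DE)^\perp\cdot HV^\perp
+\big((\gamma+1)\chi_\eps'\,V\cdot DE-2(1-\mu)\chi\big)\tr H .
\]
Since $\tr A\ge|V|^2$ and $A:H^2\ge|HV^\perp|^2$, the right side is at least
$\mu^2-C\delta$. This is a contradiction for small $\delta$.

\emph{Case 2: a point of $\Sh$.} Here $\partial_\tau E=O(\delta)$ and
$\partial_\nu E\ge-C\delta$. We have $V=-n\nu-X_\tau\tau$. So $E>-\delta$ gives
$X_\tau^2\ge t^2-C\delta$, and $X_\tau$ is bounded away from zero. With
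$\lambda=\kappa r/g$, formula \eqref{e:curv} reads $H_{\tau\tau}=\lambda g$ and
$H_{\nu\tau}=\lambda X_\tau$. Hence
\[
\partial_\tau E=-X_\tau\big(\lambda(n+g)-\mu\big),\qquad\text{so}\qquad
\lambda(n+g)=\mu+O(\delta).
\]
Thus $\lambda$ lies between two positive constants. Equation \eqref{e:reg} is
\[
(X_\tau^2+\chi)H_{\nu\nu}-2nX_\tau H_{\nu\tau}+(n^2+\chi)H_{\tau\tau}=0,
\]
which gives $H_{\nu\nu}=\lambda n(2-ng/X_\tau^2)+O(\delta)$. Therefore
\[
\partial_\nu E=-\big(nH_{\nu\nu}+X_\tau H_{\nu\tau}-\mu n\big)
=-\lambda\,(n^2+X_\tau^2)\Big(1-\frac{ng}{X_\tau^2}\Big)+O(\delta).
\]
By \eqref{e:g}, the right side is at most $-1/C+C\delta$. This is again a
contradiction for small $\delta$, which we now fix.

\emph{Case 3: a point of $\Gamma_j$.} By \eqref{e:om} and \eqref{e:id},
\begin{equation}\label{e:Earc}
V=-(c_j+\omega)e,\qquad E=c_j\omega+\tfrac12\omega^2\ge0\qquad
\text{on }\Gamma_j .
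\end{equation}
Hence $\chi=\eps$. Since $\vphi-\vphi_j$ vanishes along a circle of radius
$c_j$, we have $e^\perp\cdot He^\perp=-\omega/c_j$. Then \eqref{e:reg} gives
\[
\eps\,e\cdot He=(\eps+|V|^2)\,\omega/c_j\ge c_j\omega .
\]
On the other hand $D\zeta=0$ on the arc, so
$0\le\partial_eE=-(c_j+\omega)(e\cdot He-\mu)$. Thus $\omega\le\mu\eps/c_j$ at
the maximum point, and the maximum is at most $C\eps$.

The last assertion of the proposition follows from \eqref{e:Earc}.
\end{proof}

\subsection{Monotonicity properties}\label{s:mon}
Let $\theta_j=\frac\pi2+\beta_j$. By Proposition \ref{p:ell},
$|p-p_j|\le C\eps$ and $|\theta-\theta_j|\le C_2\eps$ on $\Gamma_j$, for some
constants $C$ and $C_2$.

\begin{proposition}\label{p:mon}
For small $\eps$ the following hold.
\begin{itemize}
\item[(a)] $\theta_\cN-C_2\eps\le\theta\le\theta_\cO+C_2\eps$ in $\ol\Om$.
\item[(b)] If $\kappa<0$ at a point of $\Sh$, then
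$|\theta-\theta_j|\le C_2\eps$ there for some $j$.
\item[(c)] $p_2\le v+C\eps$ in $\ol\Om$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $D\theta=Hp^\perp/r^2$. At a local extremum of $\theta$ on $\Sh$ we have
$\kappa=0$, so $H=0$. On $\We$ we have $H_{12}=0$ and
$\theta_\xi=-vH_{11}/r^2$, so $H=0$ at a local extremum there too. By Lemma
\ref{l:mp}, $\theta$ is constant near each of its local extrema in
$\ol\Om\setminus(\Gamma_\cO\cup\Gamma_\cN)$. But $\theta$ is not constant in
$\ol\Om$, since $\theta(P_1)\ne\theta(P_2)$. Hence, for every $s$, each connected
component of $\{\theta>s\}$ or of $\{\theta<s\}$ in $\ol\Om$ meets a sonic arc.
This proves (a).

For (b), suppose that $\kappa(P)<0$ and that $s=\theta(P)$ lies in
$(\theta_\cN+C_2\eps,\theta_\cO-C_2\eps)$. The vector $\tau$ points along $\Sh$
toward $P_1$. So there are points $P',P''\in\Sh$ with
$\theta(P')>s>\theta(P'')$ such that $\Gamma_\cN,P',P'',\Gamma_\cO$ occur in this
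order on $\partial\Om$. A path in $\{\theta>s\}$ joins $P'$ to a sonic arc, which
must be $\Gamma_\cO$. A path in $\{\theta<s\}$ joins $P''$ to $\Gamma_\cN$. Two
such paths in the closed Jordan domain $\ol\Om$ must meet, which is absurd.

The bound in (c) holds on $\We$ and on the arcs. Suppose the maximum of $p_2$ is
not attained there. By Lemma \ref{l:mp} it is attained at a point of $\Sh$ where
$Dp_2=H\hat\eta=\lambda\nu$, with $\hat\eta=(0,1)$ and $\lambda>0$. Then
$\tau\cdot H\hat\eta=0$ and $\hat\eta\cdot H\hat\eta>0$. Since $H$ is
indefinite, $\kappa r=H_{\tau\tau}<0$. By (b), $|\nu-\nu_j|\le C\eps$ for some
$j$. By \eqref{e:basic} we have $w_j\ge0$, that is,
$X\cdot\nu_j\le\sigma(r_j)$. Hence
\[
\sigma(r)=X\cdot\nu\le\sigma(r_j)+C\eps .
\]
So $r\le r_j+C\eps$, and $p_2=r\nu_2\le r_j\cos\beta_j+C\eps=v+C\eps$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

\emph{Step 1. The limit $\eps\to0$.} By Proposition \ref{p:jets}, a subsequence
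of $z^\eps$ converges uniformly on $\ol\Q$ to an even Lipschitz function $z$
with $z^-\le z\le z^+$. The lower bound in \eqref{e:ray} passes to the limit.
Hence $\x\mapsto\x/z$ is a homeomorphism of $\ol\Q$ onto its image, and it maps
$\Sigma_j$ onto $\hat\Gamma_j$.

On any compact subset of $\ol\Q\setminus\Sigma$, therefore,
$\zeta(\x/z^\eps)$ has a positive lower bound for small $\eps$. By Proposition
\ref{p:ell}, so does $c^2-|V|^2$. Thus on this set $\chi=c^2-|V|^2$ for small
$\eps$. The equation for $z^\eps$ is then uniformly elliptic, and its
coefficients are fixed smooth functions of $(\x,z^\eps,Dz^\eps)$. By Lemma
\ref{l:loc}, the convergence is smooth on compact subsets of
$\ol\Q\setminus\Sigma$.

Define $\Om$, $\Sh$ and $\vphi$ from $z$ as in \S\ref{s:est}. The four boundary
curves of $\Om$ meet only at their endpoints. The function $\vphi$ is continuous
on $\ol\Om$ and equals $\vphi_j$ on $\Gamma_j$. Off the arcs it is smooth and
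satisfies \eqref{e:nd} with $E\le-\delta\zeta<0$. In particular $c^2>0$, so the
density is defined and \eqref{e:pf} holds. This proves (iii).

Condition (c) of Problem \ref{fbp} follows from evenness, and condition (a) from
Proposition \ref{p:str}. That proposition also gives $|X|\ge\sigma(r_0)>1$ on
$\Sh$. Property (iv) follows from \eqref{e:basic}. By Propositions \ref{p:str}
and \ref{p:mon},
\begin{equation}\label{e:lim}
r\ge r_0,\qquad p_1\le0,\qquad p\cdot\hat e\ge0,\qquad 0<p_2\le v .
\end{equation}
Since $p=-D(\vphi_\infty-\vphi)$, this contains (v).

\emph{Step 2. Matching at the sonic arcs.} Let $\bxi=O_j+se$ be a point of
$\ol\Om$ close to $\Gamma_j$ and not on it, and put $\psi=\vphi-\vphi_j\ge0$. We
claim that
\[
e\cdot D\psi=e\cdot(p-p_j)\le0 .
\]
For $j=\cN$, the vector $e$ is a nonnegative combination of $\hat\xi$ and
$\hat\eta$. For $j=\cO$, it is a nonnegative combination of $-\hat e$ and
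$\hat\eta$. We have $p_\cN\cdot\hat\xi=0$, $p_\cO\cdot\hat e=0$ and
$p_j\cdot\hat\eta=v$, so the claim follows from \eqref{e:lim}. Now $E\le0$ and
identity \eqref{e:id} give
\[
|D\psi|^2\le\frac{2}{\gamma+1}\,(c_j^2-s^2).
\]
Hence $D\vphi$ extends continuously to the closed arc $\Gamma_j$, where it
equals $D\vphi_j$. By Lemma \ref{l:order},
$\max(\vphi_\cO,\vphi_\cN)=\vphi_j$ near $\Gamma_j$. This proves condition (b)
of Problem \ref{fbp}.

\emph{Step 3. The shock curve.} Along $T^+$ we have $d\xi/dx=N_2/z^2>0$. So $\Sh$
is a graph over $[\xi_{P_1},\xi_{P_2}]$. It is smooth in its relative interior,
and $\eta=1/z>0$ on it. Its slope is $-p_1/p_2$, which by Step 2 tends to
$\tan\beta$ at $P_1$ and to $0$ at $P_2$. Therefore
$\ol{S_\cO\cup\Sh\cup S_\cN}$ is $C^1$. In particular $\Om$ is a Lipschitz
domain, and $\vphi\in C^1(\ol\Om)$ by Step 2. This proves (ii).

Finally, suppose that $\kappa<0$ somewhere on $\Sh$. Then $\kappa<0$ at some
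point where $\theta_\cN<\theta<\theta_\cO$. By smooth convergence, this
contradicts Proposition \ref{p:mon}(b) for small $\eps$. So $\kappa\ge0$ and the
graph is concave. This completes the proof of (i), and of Theorem \ref{main}.
\qed

\end{document}
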